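\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\h}{\mathcal{H}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{Sharp asymptotics and uniqueness of ground states of attractive Gross-Pitaevskii equations with general and multi-well potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study ground states of the attractive Gross-Pitaevskii equation in $\R^2$ with interaction strength $a$ below the critical value $a^*$. For every locally bounded trap, we reduce the energy, the blow-up rate and the blow-up point as $a\nearrow a^*$ to an explicit minimization in three real variables. For wells with a flat bottom this gives the blow-up rate up to an additive $o(1)$. At nondegenerate contacts it also gives a three-term expansion of the energy and a rule that selects among incircles of equal radius. We prove uniqueness near $a^*$ for these wells, and for all convex traps. For every radial nondecreasing trap we prove uniqueness on the whole range $0\le a<a^*$. These results sharpen and extend those of Guo, Wang, Zeng and Zhou.
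\end{abstract}

\section{Introduction}

The subject of this paper is the stationary Gross-Pitaevskii (GP) equation
\begin{equation}\label{GP}
-\Delta u+V(x)u=\mu u+au^3\quad\text{in }\R^2,\qquad \int_{\R^2}u^2=1 .
\end{equation}
It describes a planar Bose-Einstein condensate in a trap $V$, with attraction of strength $a\ge0$. The chemical potential $\mu$ is one of the unknowns. Our only standing assumption is
\begin{itemize}
\item[$(V)$] $V\in L^\infty_{loc}(\R^2)$, $\ \lim_{|x|\to\infty}V(x)=\infty$, $\ \operatorname{ess\,inf}V=0$,
\end{itemize}
where the last condition is a normalization. Let $\h$ be the space of real $u\in H^1(\R^2)$ with $\int Vu^2<\infty$, and let $\M=\{u\in\h:\|u\|_2=1\}$. By solutions of (\ref{GP}) we mean the critical points on $\M$ of
\[
E_a(u)=F_a(u)+\int Vu^2,\qquad F_a(u)=\int|\nabla u|^2-\frac a2\int u^4 .
\]
We put $e(a)=\inf_\M E_a$ and call a nonnegative minimizer a \emph{ground state}. Let $Q$ be the positive radial solution of $-\Delta Q+Q=Q^3$ in $H^1(\R^2)$ \cite{GNN,K}, and let $a^*=\|Q\|_2^2$. By \cite{GS}, ground states exist exactly for $a<a^*$. We write
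\[
q=Q/\sqrt{a^*},\qquad q_{z,\tau}(y)=\tau q(\tau(y-z)),\qquad \delta=1-a/a^*,\qquad \lambda=\ln(1/\delta).
\]

The collapse as $a\nearrow a^*$ was analyzed in \cite{GS} for isolated zeros of $V$ and in \cite{GZZ} for a ring of zeros. Guo, Wang, Zeng and Zhou \cite[Theorem 1.3]{GWZZ} treated H\"older continuous traps that vanish on finitely many bounded domains. If $R$ is the largest inradius of these domains, their main theorem states that
\begin{equation}\label{old}
e(a)=(1+o(1))\frac{\delta\lambda^2}{4R^2},\qquad \|\nabla u_a\|_2=(1+o(1))\frac{\lambda}{2R},
\end{equation}
and that subsequences of ground states $u_a$ concentrate at the center of a largest incircle. It does not say which incircle is chosen, nor whether $u_a$ is unique. For general H\"older traps they obtained concentration without a rate. For radial nondecreasing traps they proved uniqueness for small $a$ and for almost every $a$ \cite[Corollary 1.1]{GWZZ}. We improve all three results, and begin with the last.

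\begin{thm}\label{T1}
Let $V$ satisfy $(V)$ and be a nondecreasing function of $|x|$. Then (\ref{GP}) has a positive solution if and only if $a<a^*$. For every $a\in[0,a^*)$ the positive solution $(u_a,\mu_a)$ is unique, and $u_a$ is the ground state. Moreover $\mu_a$ is of class $C^1$ in $a$, $\,d\mu_a/da<0$, and $\mu_a\to-\infty$ as $a\nearrow a^*$.
\end{thm}

Uniqueness at fixed $\mu$, as in \cite{BO}, does not exclude two solutions with the same mass. That requires monotonicity of the mass along the branch; see \cite{NTV} for the ball and \cite{HS} for conditional criteria. Bai \cite{Bai} recently proved Theorem \ref{T1} for $V=|x|^2+c|x|^4$, $c\ge0$, using convexity of $u^2$ as a function of $2V+rV'$. Our proof is different. It writes the second variation as a sum of squares in which $V$ enters only through the measure $dV\ge0$; see (\ref{SOS}). Monotonicity cannot be omitted, because symmetry breaks in rings \cite{GZZ,GWZZ}.

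Now let $V$ be arbitrary. Fix $\ell\ge1$ with $V\ge1$ a.e.\ outside $B_\ell=B_\ell(0)$, and fix any $M\ge30\ell$. Let $V_*=V$ in $B_M$ and $V_*=1$ elsewhere. Define
\begin{gather*}
W(z,\tau)=\int V_*q_{z,\tau}^2,\qquad \omega(\tau)=\inf_zW(z,\tau),\\
\Phi_a(z,\tau)=\delta\tau^2+W(z,\tau),\qquad m(a)=\inf_{z,\tau}\Phi_a(z,\tau).
\end{gather*}

\begin{thm}\label{T2}
Assume $(V)$ and let $u_a$ be any ground states. As $a\nearrow a^*$, we have $m(a)\to0$, and there are $z_a\in\R^2$ and $\tau_a\to\infty$ such that
\begin{equation}\label{univ}
|e(a)-m(a)|+|\Phi_a(z_a,\tau_a)-m(a)|+\tau_a^2\big\|\tau_a^{-1}u_a(z_a+\cdot/\tau_a)-q\big\|_{H^1}^2\le C\mathcal R_a,
\end{equation}
where $\mathcal R_a=m(a)^2+\tau_a^{-2}W(z_a,\tau_a)=o(m(a))$. Every maximum point $\bar z_a$ of $u_a$ satisfies $\tau_a|\bar z_a-z_a|\to0$.
\end{thm}

To apply this to flat wells, let $S$ be the essential support of $V$ and set
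\[
d(z)=\dist(z,S),\qquad R=\max d,\qquad \CC=\{z:d(z)=R\}.
\]
Suppose $R>0$. We call $x_0\in\CC$ a \emph{center}, and the points of $S\cap\partial B_R(x_0)$ its \emph{contact points}. A center is \emph{regular} if the following conditions hold.
\begin{itemize}
\item[(a)] It has two or three contact points $y_j=x_0+Rn_j$, and $\sum\theta_jn_j=0$ with $\theta_j>0$, $\sum\theta_j=1$.
\item[(b)] Near $y_j$, the set $S$ is one side of a $C^2$ arc whose curvature at $y_j$ is $\kappa_j<1/R$ (counted positive if the arc bends towards $x_0$). Also $V(y)=(k_j+o(1))\dist(y,\partial S)^{p_j}$ as $S\ni y\to y_j$, with $k_j>0$ and $p_j\ge0$.
\item[(c)] If there are two contact points, then $K_1+K_2>0$, where $K_j=\kappa_j/(1-R\kappa_j)$.
\end{itemize}
With $c_Q=\lim_{r\to\infty}\sqrt r\,e^rQ(r)$, we attach to a regular center the numbers
\[
A_j=\frac{c_Q^2\,k_j\,\Gamma(p_j+1)}{2^{p_j+1}a^*}\sqrt{\frac{\pi}{R(1-R\kappa_j)}},\qquad
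\bar p=\sum_j\theta_jp_j,\qquad A=\prod_j\Big(\frac{A_j}{\theta_j}\Big)^{\theta_j}.
\]
When all centers are regular, a center is \emph{optimal} if it has the largest $\bar p$ and, subject to this, the smallest $A$.

\begin{thm}\label{T3}
Assume $(V)$ and $R>0$. Let $\sigma=\sigma_a$ be the largest root of $R\,\omega(\sigma)=\delta\sigma$, and let $u_a$ be any ground states. The following hold as $a\nearrow a^*$.
\begin{itemize}
\item[\rm(i)] We have $\sigma=(1+o(1))\lambda/(2R)$ and
\[
e(a)=m(a)+O(\delta/\lambda)=\delta\Big(\sigma^2+\frac\sigma R+o(\sigma)\Big),\qquad \|\nabla u_a\|_2=\sigma+o(1).
\]
Moreover $\dist(\bar z_a,\CC)\to0$, and $\sigma^{-1}u_a(\bar z_a+\cdot/\sigma)\to q$ in $H^1(\R^2)$.
\item[\rm(ii)] Suppose that all centers are regular, and let $\bar p,A$ be the optimal values. Then
\begin{align}
2R\sigma&=\lambda-\Big(\bar p+\frac32\Big)\ln\frac\lambda{2R}+\ln(RA)+o(1),\label{rate}\\
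e(a)&=\frac\delta{4R^2}\Big\{\lambda^2-(2\bar p+3)\,\lambda\ln\frac\lambda{2R}+2\big(1+\ln(RA)\big)\lambda+o(\lambda)\Big\}.\label{energy}
\end{align}
If $\bar z_a\to x_0$ along a sequence, then $x_0$ is optimal, and for each $j$
\begin{equation}\label{place}
2\sigma\,n_j\cdot(\bar z_a-x_0)=(p_j-\bar p)\ln\sigma+\ln(\theta_jA/A_j)+o(1).
\end{equation}
\end{itemize}
\end{thm}

Part (i) sharpens (\ref{old}) with no assumption on the continuity of $V$ or on the number and shape of the wells. Part (ii) shows that ties between incircles are broken by a barycentric mean of the orders of vanishing of $V$. Our last theorem gives uniqueness without symmetry.

\begin{thm}\label{T4}
Assume $(V)$.
\begin{itemize}
\item[\rm(i)] If $V$ is convex, the ground state is unique for all $a<a^*$ close to $a^*$.
\item[\rm(ii)] Let $R>0$, and let $x_0$ be a center which is regular, or which has no two diametrically opposite contact points. Then there is $r>0$ such that, for all $a<a^*$ close to $a^*$, at most one ground state has a maximum point in $B_r(x_0)$.
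\end{itemize}
In particular, the ground state is unique near $a^*$ if such an $x_0$ is the only center, or if all centers are regular and only one is optimal.
\end{thm}

Uniqueness near $a^*$ was proved by Guo, Lin and Wei \cite{GLW} for homogeneous traps under a nondegeneracy condition; see \cite{LPWY} for nonisolated critical points of $V$. Those results concern traps that act at a polynomial order in the blow-up scale, while a flat well acts at an exponentially small order. Part (i) needs neither smoothness nor nondegeneracy. It allows, for instance, a trapezoidal well with a whole segment of centers. The second alternative in (ii) needs no regularity of $V$ or of $S$. We have not been able to decide whether (i) holds on the whole range $0\le a<a^*$ when $V$ is not radial.

Several of our tools come from earlier work. Concentration at the most centered point goes back to Ni and Wei \cite{NW}. Limit measures on the contact set, and the nondegeneracy of their covariance, appear in Wei's work on interior spikes \cite{Wei}; see also \cite{PPVV}. Theorem \ref{T2} uses the quadratic stability of the Gagliardo-Nirenberg inequality \cite{W2,CFL}. A related quadratic growth estimate was used by Yu, Tang and Zhang \cite{YTZ} to locate the concentration point for a ring potential in a bounded domain.

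Theorems \ref{T1}, \ref{T2}, \ref{T3} and \ref{T4} are proved in Sections 2, 3, 4 and 5, respectively. Orthogonality always refers to $L^2$. We use freely that $\h$ embeds compactly in $L^p$ for $2\le p<\infty$, and that solutions are bounded and lie in $W^{2,p}_{loc}$.

\section{Uniqueness of the ground state for radial potentials}

In this section $V$ is radial and nondecreasing, $a\ge0$, and $u$ is a positive solution of (\ref{GP}). Put $\LL=-\Delta+V-\mu-3au^2$ and $H(\psi)=\langle\LL\psi,\psi\rangle$. The first lemma is the method of moving planes \cite{GNN}. We include it because $V$ may be discontinuous.

\begin{lem}\label{Lsym}
The solution $u$ is radial.
\end{lem}

\begin{proof}
For $t>0$ let $\Sigma=\{x_1>t\}$, and let $u^t,V^t$ be the reflections of $u,V$ in $\partial\Sigma$. In $\Sigma$ we have $V\ge V^t$, and $V\not\equiv V^t$ since $V$ is not periodic. Testing the equation for $u-u^t$ with $v=(u-u^t)_+1_\Sigma$ gives $H(v)\le0$. The function $V-\mu-3au^2$ is bounded below, and it is at least $1$ outside some ball $B$. By the Sobolev inequality, $v=0$ as soon as $|\{v>0\}\cap B|$ is small enough. This is the case for large $t$. If $v=0$ for some $t$, the strong maximum principle gives $u<u^t$ in $\Sigma$, so it is also the case for nearby $t$. Thus the set of $t>0$ with $v=0$ is nonempty, open and closed. Letting $t\to0$ in every direction proves the lemma.
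\end{proof}

\begin{lem}\label{Lrad}
We have $H(\psi)>0$ for every nonzero radial $\psi\in\h$ with $\psi\perp u$.
\end{lem}

\begin{proof}
We use the variable $s=|x|^2/4$, so that $dx=4\pi\,ds$ and $(su')'=(V-\mu-au^2)u$. In particular $u$ is locally Lipschitz on $[0,\infty)$. Put $\rho=u^2$, $p=-u'/u$ and $P=sp$. Then
\begin{equation}\label{ric}
V-\mu-a\rho=sp^2-P'.
\end{equation}
The function $\mathcal E=su'^2-(V-\mu)u^2+\frac a2u^4$ is integrable on $(0,\infty)$ and satisfies $d\mathcal E=-u'^2ds-u^2dV$. Hence $\mathcal E(s)\ge\int_s^\infty u'^2>0$, and $\rho P'=\mathcal E+\frac a2\rho^2>0$. It follows that $p$ and $\gamma:=P'/P$ are positive, and that $p$ is bounded above and away from zero near $s=0$.

Let $f$ be Lipschitz with compact support in $[0,\infty)$, and let $\int\rho f\,ds=0$. Define
\[
\eta(s)=\int_0^s\rho f,\qquad Y=-\frac{\eta}{s\rho},\qquad g=f+Y,\qquad \zeta=sY'=2PY-g .
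\]
The functions $Y$ and $g$ are Lipschitz with compact support, and $g(0)=0$. We claim that
\begin{equation}\label{SOS}
\frac{H(uf)}{4\pi}=\int_0^\infty\rho\Big[s(f'-\gamma g)^2+(\gamma+p)\zeta^2\Big]ds+\int_{(0,\infty)}\frac{\rho g^2}{p}\,dV .
\end{equation}
The equation for $u$ gives $H(uf)/4\pi=\int s\rho f'^2-2a\int\rho^2f^2$. Since $\rho f=\eta'$ and $\rho g=\eta'-\eta/s$, we have $\rho^2f^2-\rho^2g^2=(\eta^2/s)'$. Therefore
\begin{equation}\label{iso}
\frac{H(uf)}{4\pi}=\int s\rho f'^2-2a\int\rho^2g^2 .
\end{equation}
Differentiating (\ref{ric}) gives $dV+2ap\rho\,ds=(2pP'-p^2)\,ds-dP'$. We multiply by $\rho g^2/p$ and integrate the last term by parts. Using $\rho'=-2p\rho$, $p'/p=\gamma-1/s$ and $P'/p=s\gamma$, we get
\begin{equation}\label{diff}
\int\frac{\rho g^2}p\,dV+2a\int\rho^2g^2=\int\rho\big[2s\gamma gg'-s\gamma^2g^2+(\gamma-p)g^2\big].
\end{equation}
Finally, $sg'=sf'+\zeta$ and $g+\zeta=2PY$, so
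\begin{align*}
&sf'^2-2s\gamma gg'+s\gamma^2g^2-(\gamma-p)g^2\\
&\qquad=s(f'-\gamma g)^2+(\gamma+p)\zeta^2-\gamma(g+\zeta)^2+p(g+\zeta)(g-\zeta)\\
&\qquad=s(f'-\gamma g)^2+(\gamma+p)\zeta^2-2\rho^{-1}(\rho P^2Y^2)' .
\end{align*}
Together with (\ref{iso}) and (\ref{diff}), this proves (\ref{SOS}).

The functions $uf$ are dense in the radial part of $\h\cap u^\perp$, so $H\ge0$ there. Suppose $H(\psi)=0$ and $uf_n\to\psi$ in $\h$. Then $Y_n,g_n,\zeta_n$ converge locally uniformly on $(0,\infty)$ to the functions $Y,g,\zeta$ built from $f=\psi/u$. By (\ref{SOS}) and Fatou's lemma, $Y$ is constant and $g=2PY$ vanishes $dV$-almost everywhere. Since $dV\ne0$ on $(0,\infty)$, we get $Y=0$, and so $\psi=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
By Lemma \ref{Lsym} we may work with radial functions. At a positive solution, the linearization of (\ref{GP}) in $(u,\mu)$ is Fredholm of index zero, and Lemma \ref{Lrad} shows that it is injective. So each positive solution lies on a locally unique $C^1$ branch parametrized by $a$. A solution has one sign exactly when $\mu$ is the lowest eigenvalue of $-\Delta+V-au^2$. That eigenvalue is simple and isolated, so positivity persists along the branch.

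Let a dot denote $d/da$. Then $\LL\dot u=\dot\mu u+u^3$, $\dot u\perp u$ and $\LL u=-2au^3$. Pairing the first equation with $\dot u$ and with $u$ gives
\begin{equation}\label{mono}
\frac d{da}\int u^4=4H(\dot u)\ge0,\qquad \dot\mu=-\int u^4-2aH(\dot u)<0 .
\end{equation}
Also $-a\int u^4\le\mu\le e(0)$ and $\int(|\nabla u|^2+Vu^2)=\mu+a\int u^4$. Thus $(u,\mu)$ stays bounded in $\h\times\R$ when $a$ decreases. By compactness, every positive solution continues down to $a=0$, where the positive solution is unique. Local uniqueness now shows that there is at most one positive solution for each $a\ge0$. For $a<a^*$ it must be the ground state.

If the branch reached $a^*$, its value there would minimize $E_{a^*}$, which is impossible. So there is no positive solution for $a\ge a^*$. For the same reason $\int u_a^4\to\infty$ as $a\nearrow a^*$, and hence $\mu_a=e(a)-\frac a2\int u_a^4\to-\infty$.
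\end{proof}

\section{Concentration for general potentials}

We use the following known facts.
\begin{itemize}
\item The inequality $\frac{a^*}2\int u^4\le\int|\nabla u|^2\int u^2$ holds in $H^1$. For $\|u\|_2=1$, equality holds exactly at $\pm q_{z,\tau}$, and $\|\nabla q\|_2=1$ \cite{W1,K}.
\item If $\|u_n\|_2=\|\nabla u_n\|_2=1$ and $F_{a^*}(u_n)\to0$, then up to signs and translations $u_n\to q$ in $H^1$ \cite{Lions}.
\item $Q$ is radially decreasing, $0<c_Q<\infty$, and $Q'/Q\to-1$, $Q''/Q\to1$ at infinity \cite{GNN}.
\item Let $L=-\Delta+1-3Q^2$ and $Z=\operatorname{span}\{\partial_1q,\partial_2q,q+x\cdot\nabla q\}$. Then (see \cite{W2,K}, or \cite[Section 3.1]{YTZ})
\begin{equation}\label{coer}
\langle L\phi,\phi\rangle\ge c\|\phi\|_{H^1}^2-C\langle\phi,q\rangle^2\qquad\text{for }\phi\perp Z .
\end{equation}
\end{itemize}

Since $V_*\ge1$ outside $B_\ell$,
\begin{equation}\label{Wlow}
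W(z,\tau)\ge\int_{|x|>\ell\tau}q^2\ge ce^{-2\ell\tau},\qquad\text{and}\qquad W(z,\tau)\ge\tfrac12\ \text{ if }|z|\ge\ell .
\end{equation}
At Lebesgue points of $V_*$ we have $W(z,\tau)\to V_*(z)$ as $\tau\to\infty$. So $\omega(\tau)\to0$ and $m(a)\to0$. For $a$ near $a^*$, therefore, $m(a)$ is attained at a point with $|z|<\ell$ and $\tau\to\infty$. In particular $m(a)\ge\delta$.

Fix $\chi_0\in C_c^\infty(B_M)$ with $0\le\chi_0\le1$ and $\chi_0=1$ on $B_{M/2}$. Put $\hat q_{z,\tau}=\chi_0q_{z,\tau}/\|\chi_0q_{z,\tau}\|_2$. We have $F_a(q_{z,\tau})=\delta\tau^2$ and $M/2-\ell\ge14\ell$. So the decay of $q$ and (\ref{Wlow}) give, for $|z|<\ell$ and large $\tau$,
\begin{equation}\label{trial}
|E_a(\hat q_{z,\tau})-\Phi_a(z,\tau)|+\|\hat q_{z,\tau}-q_{z,\tau}\|_{H^1}\le C\tau^2e^{-14\ell\tau}\le C\tau^{-2}W(z,\tau)^2 .
\end{equation}
Consequently
\begin{equation}\label{upper}
e(a)\le m(a)+Cm(a)^2 .
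\end{equation}

We call a sequence of pairs $(a,u)$, with $u\in\M$, \emph{collapsing} if $a\nearrow a^*$ and $E_a(u)\to0$. The index of the sequence is suppressed, and all assertions are meant for large index.

\begin{lem}\label{Lcol}
Along a collapsing sequence, after changing the sign of $u$ if necessary, there are $|z|<\ell$ and $\tau\to\infty$ such that
\[
w:=\tau^{-1}u(z+\cdot/\tau)=q+\phi,\qquad \phi\perp Z,\qquad \|\phi\|_{H^1}\to0,
\]
and
\begin{equation}\label{lower}
E_a(u)\ge\Phi_a(z,\tau)+c\tau^2\|\phi\|_{H^1}^2-C\big(\delta^2\tau^2+\tau^{-2}W(z,\tau)\big)\ge\tfrac12\Phi_a(z,\tau).
\end{equation}
\end{lem}

\begin{proof}
If $\|\nabla u\|_2$ were bounded along a subsequence, a limit $u_0\in\M$ would satisfy $F_{a^*}(u_0)=0=\int Vu_0^2$. This is impossible, since $q_{z,\tau}>0$. So $F_{a^*}(u)/\|\nabla u\|_2^2\to0$, and a rescaled translate of $\pm u$ tends to $q$ in $H^1$. Choose the sign and $(z,\tau)$ to minimize $\|\pm u-q_{z,\tau}\|_2$. Then $\phi\perp Z$, $\phi\to0$ in $H^1$, and $\tau\to\infty$.

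Since $\|w\|_2=1$, we have $\langle\phi,q\rangle=-\frac12\|\phi\|_2^2$ and $F_{a^*}(w)=\langle L\phi,\phi\rangle+O(\|\phi\|_{H^1}^3)$. By (\ref{coer}),
\[
F_a(u)=\tau^2\Big(F_{a^*}(w)+\frac{\delta a^*}2\int w^4\Big)\ge\tau^2\big(c\|\phi\|_{H^1}^2+\delta-C\delta\|\phi\|_{H^1}\big).
\]
Put $U_*=\tau^{-2}V_*(z+\cdot/\tau)$. Then $\|U_*q\|_2^2\le C\tau^{-4}W$, and
\[
\int Vu^2\ge\tau^2\int U_*(q+\phi)^2\ge W-2\tau^2\|U_*q\|_2\|\phi\|_2 .
\]
Adding the two estimates and using Young's inequality gives (\ref{lower}). In particular $W\to0$, so $|z|<\ell$ by (\ref{Wlow}).
\end{proof}

\begin{lem}\label{Lsol}
Suppose that the collapsing sequence consists of solutions of (\ref{GP}). Put $U=\tau^{-2}V(z+\cdot/\tau)$ and $\beta=-\mu/\tau^2$. Then $w>0$, $w\to q$ uniformly, and
\begin{equation}\label{weq}
-\Delta w+(U+\beta)w=aw^3,\qquad |\beta-1|\le C\big(\delta+\|\phi\|_{H^1}+\tau^{-2}E_a(u)\big).
\end{equation}
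There are constants $r_0$ and $C_1\ge1$, independent of $V$ and $M$, such that
\begin{equation}\label{point}
\beta-aw^2\ge\tfrac12\ \text{ outside }B_{r_0},\qquad w\le Ce^{-|x|/2}\ \text{ in }\R^2,\qquad |\nabla w|\le C_1w\ \text{ in }B_{3M\tau}.
\end{equation}
\end{lem}

\begin{proof}
Testing the equation with $w$ gives the bound on $\beta$. If $w^\pm\ne0$, testing with $w^\pm$ gives
\[
\int|\nabla w^\pm|^2<a\int(w^\pm)^4\le2\int|\nabla w^\pm|^2\int(w^\pm)^2,
\]
so $\int(w^\pm)^2>\frac12$. Hence $w$ has one sign, and $w>0$ by the strong maximum principle.

Since $-\Delta w\le aw^3$ and $w\to q$ in $H^1$, the local bound for subsolutions \cite[Theorem 8.17]{GT} shows that $w$ is uniformly bounded and uniformly small at infinity. Interior estimates then give $w\to q$ uniformly. This yields the first inequality in (\ref{point}), and comparison with $e^{-|x|/2}$ yields the second. In $B_{4M\tau}$ we have $|U+\beta-aw^2|\le2+\|Q\|_\infty^2$. The Harnack inequality and the interior gradient estimate give the third inequality.
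\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
By (\ref{upper}), ground states form collapsing sequences. By (\ref{lower}), $\Phi_a(z,\tau)\le Cm(a)$. Hence $\delta^2\tau^2\le C\delta m(a)\le Cm(a)^2$ and $\mathcal R_a=o(m(a))$. Now (\ref{lower}) and (\ref{upper}) give
\[
m(a)+c\tau^2\|\phi\|_{H^1}^2-C\mathcal R_a\le\Phi_a(z,\tau)+c\tau^2\|\phi\|_{H^1}^2-C\mathcal R_a\le e(a)\le m(a)+C\mathcal R_a,
\]
which is (\ref{univ}). The last assertion holds because $w\to q$ uniformly and $q$ has its only maximum at $0$.
\end{proof}

\section{Concentration for multi-well potentials}

In this section $R>0$. We denote by $\nu=\nu_{z,\tau}$ the probability measure $W(z,\tau)^{-1}V_*q_{z,\tau}^2\,dy$, which is carried by $S$.

\begin{lem}\label{Llog}
As $\tau\to\infty$, uniformly for $|z|\le\ell$,
\begin{equation}\label{conc}
\tau^{-1}\ln W(z,\tau)\to-2d(z),\qquad \int\big(|y-z|-d(z)\big)\,d\nu\to0 .
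\end{equation}
If $d(z)\ge R/2$, then $\partial_\tau\ln W=-2d(z)+o(1)$. Consequently
\begin{equation}\label{slope}
\ln\omega(\tau')-\ln\omega(\tau)=-(2R+o(1))(\tau'-\tau)\qquad\text{as }\tau,\tau'\to\infty .
\end{equation}
\end{lem}

\begin{proof}
For $t\ge0$ and $\tau\ge1$ we have $\int_{|y-z|>t}(1+|y-z|)q_{z,\tau}^2\le C(1+t)e^{-2\tau t}$. For each $\eta>0$, the continuous function $y\mapsto\int_{B_\eta(y)}V$ has a positive minimum on $S\cap\overline B_\ell$. So $W\ge c_\eta e^{-2\tau(d(z)+\eta)}$. These two bounds prove (\ref{conc}). Next,
\[
\partial_\tau\ln W=\frac2\tau+2\int|y-z|\,\frac{q'}{q}(\tau|y-z|)\,d\nu=-2d(z)+o(1).
\]
For each $\eta>0$ and large $\tau$, the infimum defining $\omega(\tau)$ may be taken over $\{d\ge R-\eta\}$. This gives (\ref{slope}).
\end{proof}

We call a sequence $(z,\tau)$ \emph{efficient} if $\tau\to\infty$ and $W(z,\tau)=(1+o(1))\omega(\tau)$. By (\ref{conc}), this forces $\dist(z,\CC)\to0$. We call a collapsing sequence \emph{tight} if $E_a(u)\le e(a)+o(\delta\sigma)$.

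\begin{lem}\label{Ltight}
We have $\sigma=(1+o(1))\lambda/(2R)$ and $m(a)=\delta(\sigma^2+\sigma/R+o(\sigma))$. Along a tight sequence, $(z,\tau)$ is efficient and
\begin{equation}\label{tight}
\tau=\sigma+o(1),\qquad W(z,\tau)=(1+o(1))\frac{\delta\sigma}R,\qquad \|\phi\|_{H^1}^2=o(\tau^{-2}W).
\end{equation}
\end{lem}

\begin{proof}
The first claim follows from $\ln\omega(\tau)=-(2R+o(1))\tau$. For $\tau=\sigma+t\to\infty$, (\ref{slope}) gives
\begin{equation}\label{oned}
\delta\tau^2+\omega(\tau)=\delta\sigma^2+\delta\sigma\Big[2t+\frac{t^2}\sigma+\frac1Re^{-(2R+o(1))t}\Big].
\end{equation}
The bracket equals $1/R$ at $t=0$. It is always at least $1/R-o(1)$, and it tends to $1/R$ only if $t\to0$. This gives the formula for $m(a)$.

Along a tight sequence, $\Phi_a(z,\tau)=O(\delta\sigma^2)$ by (\ref{lower}). Then $\omega(\tau)=O(\delta\sigma^2)$, so $\tau\ge(1-o(1))\sigma$, and the error term in (\ref{lower}) is $O(\delta)$. Hence
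\[
\Phi_a(z,\tau)+c\tau^2\|\phi\|_{H^1}^2\le m(a)+o(\delta\sigma).
\]
The remaining claims follow from this and (\ref{oned}).
\end{proof}

At a regular center $x_0$, set $\omega_0(\tau)=A\tau^{-\bar p-1/2}e^{-2R\tau}$. Let $h_\tau\in\operatorname{span}\{n_j\}$ solve
\[
2\tau\,n_j\cdot h_\tau=(p_j-\bar p)\ln\tau+\ln(\theta_jA/A_j)\qquad\text{for all }j .
\]
This system is solvable because the right sides have $\theta$-weighted sum zero.

\begin{lem}\label{Lreg}
A regular center $x_0$ is isolated in $\CC$. Let $z=x_0+h\to x_0$ and $\tau\to\infty$. Then $W(z,\tau)\ge(1-o(1))\omega_0(\tau)$, and $W/\omega_0\to1$ if and only if
\begin{equation}\label{eff}
\tau|h|^2\to0\qquad\text{and}\qquad \tau\,n_j\cdot(h-h_\tau)\to0\ \text{ for all }j .
\end{equation}
\end{lem}

\begin{proof}
Let $d_j(z)$ be the distance from $z$ to the $j$-th arc, attained at $y_j(z)$. Since $\kappa_j<1/R$, the function $d_j$ is $C^2$ near $x_0$, and
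\begin{equation}\label{dj}
d_j(z)=R-n_j\cdot h-\tfrac12K_j(n_j^\perp\cdot h)^2+o(|h|^2).
\end{equation}
By (a) and (c), $\min_jd_j(z)<R$ for small $h\neq0$. So $x_0$ is isolated.

Near $y_j$ use normal coordinates $(\varsigma,t)$, where $\varsigma$ is arclength from $y_j(z)$ and $t=\dist(y,\partial S)\ge0$. As $z\to x_0$ and $y\to y_j$,
\[
|y-z|=d_j(z)+(1+o(1))t+\tfrac12\big(R^{-1}-\kappa_j+o(1)\big)\varsigma^2 .
\]
Also $q_{z,\tau}^2=(1+o(1))\frac{c_Q^2\tau}{a^*R}e^{-2\tau|y-z|}$ there. The part of $S$ away from the contact points contributes $O(e^{-2\tau(R+c)})$ to $W$. In the variables $\sqrt\tau\varsigma$ and $\tau t$, dominated convergence gives
\begin{equation}\label{lap}
W(z,\tau)=(1+o(1))\sum_jA_j\tau^{-p_j-1/2}e^{-2\tau d_j(z)} .
\end{equation}
For later use we record a second consequence. Under $\nu$ conditioned on a small neighborhood of $y_j$,
\begin{equation}\label{gauss}
\tau t\text{ is bounded in probability, and }\sqrt\tau\varsigma\text{ tends in law to }\mathcal N\Big(0,\frac R{2(1-R\kappa_j)}\Big).
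\end{equation}

It suffices to consider sequences with $W\le C\omega_0$ and sequences with $\tau|h|^2\to0$. In the latter case (\ref{dj}) and (\ref{lap}) give
\[
W/\omega_0=(1+o(1))\sum_j\theta_je^{2\tau n_j\cdot(h-h_\tau)} .
\]
The exponents have $\theta$-mean zero. So the sum is at least $1$, and it tends to $1$ exactly when all exponents tend to $0$.

Suppose now $W\le C\omega_0$. Then $d_j(z)\ge R-C\tau^{-1}\ln\tau$ for all $j$. With three contact points, (\ref{dj}) gives $|h|=O(\tau^{-1}\ln\tau)$, so $\tau|h|^2\to0$. With two, it gives $|n_1\cdot h|+|h|^2=O(\tau^{-1}\ln\tau)$, and hence
\[
d_1+d_2=2R-\tfrac12(K_1+K_2+o(1))|h|^2+o(1/\tau).
\]
The arithmetic-geometric mean inequality in (\ref{lap}) then yields $W\ge(1-o(1))\omega_0e^{c\tau|h|^2}$. This completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Ground states are tight, so $\mathcal R_a=O(\delta/\lambda)$ by (\ref{tight}). Also $\|\nabla u_a\|_2=\tau+O(\tau\|\phi\|_{H^1})$. Part (i) now follows from Theorem \ref{T2} and Lemma \ref{Ltight}.

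In (ii), the compact set $\CC$ is finite by Lemma \ref{Lreg}. By that lemma and (\ref{conc}), $\omega(\tau)=(1+o(1))A\tau^{-\bar p-1/2}e^{-2R\tau}$ with the optimal $\bar p$ and $A$. Moreover, an efficient sequence can converge only to an optimal center, and it then satisfies (\ref{eff}). This gives (\ref{place}), since $\tau=\sigma+o(1)$ and $\bar z_a-z_a=o(1/\tau)$. Taking logarithms in $R\omega(\sigma)=\delta\sigma$ gives (\ref{rate}). Inserting (\ref{rate}) in (i) gives (\ref{energy}).
\end{proof}

\section{Uniqueness near the critical value}

We first show that the relevant solutions are nondegenerate local minima, and then count them by a connectedness argument.

Consider a collapsing sequence of solutions, with the notation of Lemmas \ref{Lcol} and \ref{Lsol}. In the rescaled variables, put $\LL=-\Delta+U+\beta-3aw^2$ and $H(\psi)=\langle\LL\psi,\psi\rangle$. We call the solution \emph{stable} if $H(\psi)>0$ for all nonzero $\psi\perp w$.

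The letter $\eps$ stands for any quantity of size $O(\tau^Ce^{-M\tau/5})$. Let $\chi=\chi_0(z+\cdot/\tau)$ and $v=\chi w$. Then $v\in H^2$ is supported in $B_{2M\tau}$, and $U=U_*$ on its support. By (\ref{point}),
\begin{equation}\label{veq}
\|v-w\|_2=\eps,\qquad \big\|-\Delta v+(U+\beta)v-av^3\big\|_2=\eps .
\end{equation}
For a vector field $\xi(x)=b+sx$, with $b\in\R^2$ and $s\in\R$, put $D=\xi\cdot\nabla+s$ and
\[
g=\xi\cdot\nabla U+2sU,\qquad \A=\frac12\int v^2\,\nabla^2U(\xi,\xi)+3s^2F_a(v).
\]
Note that $D$ is skew-symmetric and $F_a(v)\ge0$. Derivatives of $U$ are taken in the sense of distributions, that is,
\begin{equation}\label{weak}
\langle gv,\psi\rangle=-\int U(\psi Dv+vD\psi-2sv\psi),\qquad
\int v^2\nabla^2U(\xi,\xi)=\int U\,\partial_i\partial_j(\xi_i\xi_jv^2).
\end{equation}
The integrations by parts below are justified by mollifying $U$. We call $\xi$ \emph{normalized} if $|b|+\tau|s|=1$. In that case $|\xi|\le C$ in $B_{2M\tau}$. Pairing the equation in (\ref{veq}) with $Dv$ gives, for normalized $\xi$, the Pohozaev identity
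\begin{equation}\label{poh}
\int v^2\,\xi\cdot\nabla U=2sF_a(v)+\eps .
\end{equation}

\begin{lem}\label{Lcrit}
Suppose that for every sequence of normalized fields we have $\A>0$, every $\eps$ is $o(\A)$, and $\|(g-g_0)v\|_{H^{-1}}^2=o(\A)$ for some bounded constants $g_0$. Then the solutions are stable.
\end{lem}

\begin{proof}
Let $0\ne\psi\perp w$. The projection of $Dv$ on $Z$ tends to $Dq$ for each fixed $\xi$. So we can write $\psi=Dv+\psi_1$ with $\psi_1\perp Z$. If $\xi=0$, then $H(\psi)>0$ by (\ref{coer}), because $U\ge0$, $\beta\to1$ and $w\to q$. Otherwise we scale $\psi$ so that $\xi$ is normalized. Since $\langle Dv,v\rangle=0$, we have $\langle\psi_1,w\rangle=\eps$. Therefore (\ref{coer}) gives $H(\psi_1)\ge c\|\psi_1\|_{H^1}^2-\eps$.

Applying $\xi\cdot\nabla+3s$ to the equation in (\ref{veq}) gives
\[
\big\|\LL Dv+(g+2s\beta)v\big\|_{H^{-1}}=\eps .
\]
Since $\langle v,\psi_1\rangle=\eps(1+\|\psi_1\|_2)$, it follows that
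\[
|\langle\LL Dv,\psi_1\rangle|\le\big(\|(g-g_0)v\|_{H^{-1}}+\eps\big)\|\psi_1\|_{H^1}+\eps .
\]
Next, $vDv=\frac12\operatorname{div}(\xi v^2)$ and $\xi\cdot\nabla g=\nabla^2U(\xi,\xi)+3s\,\xi\cdot\nabla U$. So (\ref{poh}) gives
\[
H(Dv)=\tfrac12\int v^2\,\xi\cdot\nabla g+\eps=\A+\eps .
\]
By Young's inequality, $H(\psi)\ge\A-C\|(g-g_0)v\|_{H^{-1}}^2-\eps>0$.
\end{proof}

\begin{lem}\label{Lconv}
If $V$ is convex and $M>30C_1\ell$, then the solutions in a collapsing sequence are stable.
\end{lem}

\begin{proof}
Put $\rho=v^2$ and $F=F_a(v)$, and let $\xi$ be normalized. Both terms of $\A$ are nonnegative. In $B_{3M\tau}$ we have $U\le C\tau^{-2}$ and $|\nabla U|\le C\tau^{-3}$. By convexity and the divergence theorem, $\int_{B_{2M\tau}}|\nabla^2U|\le C$. From (\ref{weq}) and (\ref{point}),
\begin{equation}\label{rho}
|\nabla\rho|\le C\rho+\eps,\qquad \Delta\rho\ge\rho-C1_{B_{r_0}}-\eps\qquad\text{in }B_{2M\tau}.
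\end{equation}

\emph{Step 1: dilations.} Let $x_*$ be a zero of $U$, so that $|x_*|\le2\ell\tau$. By convexity $U\le(x-x_*)\cdot\nabla U$. Also $|\nabla U(x)|\le C\int_{B_1(x)}U$, and $w$ varies by a bounded factor on unit balls. With (\ref{poh}), this gives
\begin{equation}\label{UF}
\int\rho U\le2F+\eps,\qquad \int\rho|\nabla U|\le CF+\eps .
\end{equation}
Hence
\begin{equation}\label{dil}
s^2\int\rho\,(x\cdot\nabla U+2U)^2\le C\tau^{-1}s^2F+\eps\le C\tau^{-1}\A+\eps .
\end{equation}
An integration by parts gives $\int\rho\nabla^2U(x,x)\le\int\rho|x|^2\Delta U\le C\tau^2F+\eps$. Since $b=\xi-sx$, we deduce
\begin{equation}\label{Bb}
T:=\int\rho\,\nabla^2U(b,b)\le C\tau^2\A+\eps .
\end{equation}

\emph{Step 2: translations.} Let $g_0$ be the mean of $b\cdot\nabla U$ over $B_{r_0}$, and let $f=b\cdot\nabla U-g_0$. We claim that
\begin{equation}\label{var}
G:=\int\rho f^2\le C\tau^{-3}T+\eps .
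\end{equation}
We may mollify $U$, keeping $\rho$ fixed. Convexity gives $|\nabla f|^2\le\nabla^2U(b,b)\,\Delta U$. By the Sobolev-Poincar\'e inequality in $W^{1,1}(B_{r_0})$,
\[
\int_{B_{r_0}}f^2\le C\Big(\int_{B_{r_0}}|\nabla f|\Big)^2\le CT\int_{B_{r_0}}\Delta U\le C\tau^{-3}T .
\]
Put $J=\int\rho|f||\nabla f|$. Multiplying the second inequality in (\ref{rho}) by $f^2$ and integrating by parts, we get $G\le CJ+C\tau^{-3}T+\eps$. On the other hand,
\[
J^2\le T\int\rho f^2\Delta U=-T\int\nabla U\cdot\nabla(\rho f^2)\le C\tau^{-3}T\,(J+G+\eps).
\]
These two inequalities imply (\ref{var}). By (\ref{dil}), (\ref{Bb}) and (\ref{var}),
\[
\|(g-g_0)v\|_2^2\le C\tau^{-1}\A+\eps .
\]

\emph{Step 3: a lower bound for $\A$.} By (\ref{point}), $\rho\ge ce^{-6C_1\ell\tau}$ where $z+x/\tau\in B_{2\ell}$. We have $\int_{B_{2\ell}}V>0$. We also have $\int_{B_{2\ell}}\nabla^2V(b,b)\ge c|b|^2$, because $V$ is not affine on any chord of $B_{2\ell}$ through a zero of $V$. With (\ref{UF}) and (\ref{Bb}), this gives
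\[
C\tau^2\A+\eps\ge T+s^2F\ge c\tau^{-C}e^{-6C_1\ell\tau}-\eps .
\]
Since $M/5>6C_1\ell$, we get $\A>0$ and $\eps=o(\A)$. Lemma \ref{Lcrit} now applies.
\end{proof}

For flat wells we need a geometric lemma. Write $n=(y-z)/|y-z|$.

\begin{lem}\label{Lgeo}
Let $x_0$ be as in Theorem \ref{T4}(ii). Then $x_0$ is isolated in $\CC$. Let $(z,\tau)$ and $(z',\tau)$ be efficient, with $z,z'\to x_0$. Then $W(\cdot,\tau)=(1+o(1))\omega(\tau)$ uniformly on the segment $[z,z']$. Moreover, for $|b|+\tau|s|=1$, the function $X=b\cdot n+s\tau|y-z|$ satisfies
\begin{equation}\label{X}
\liminf\ \tau\int X^2\,d\nu_{z,\tau}>\frac1{2R}.
\end{equation}
\end{lem}

\begin{proof}
Pass to a subsequence along which $b\to b_0$, $\tau s\to s_0$, and the law of $n$ under $\nu$ tends to a measure $\Pi$. By (\ref{conc}), $\Pi$ is carried by the contact directions at $x_0$. Locally uniformly in $\zeta\in\R^2$,
\begin{equation}\label{ratio}
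\frac{W(z+\zeta/\tau,\tau)}{W(z,\tau)}\to\int e^{2\zeta\cdot n}\,d\Pi .
\end{equation}
By efficiency this limit is at least $1$ for all $\zeta$, so $\int n\,d\Pi=0$. Therefore
\begin{equation}\label{X0}
\liminf\int X^2d\nu\ge\int(b_0\cdot n)^2d\Pi+R^2s_0^2 .
\end{equation}

\emph{Case 1: no two contact points are opposite.} This includes regular centers with three contact points. Since $x_0$ maximizes $d$, the origin lies in the convex hull of the contact directions. It lies in the interior of the hull, for otherwise there would be an opposite pair. So $d(x_0+h)\le R-c|h|$ for small $h$, and $x_0$ is isolated.

The measure $\Pi$ has mean zero, so it is not carried by a line. Hence the right side of (\ref{X0}) is positive, which proves (\ref{X}). Also, there is $c>0$ with $\Pi\{n\cdot e>c\}>c$ for every unit vector $e$. Put $h=z'-z$. On the set $\{n\cdot h>c|h|\}\cap S$ we have $|y-z'|\le|y-z|-c|h|/2$. So $\tau|h|\to\infty$ would imply $W(z',\tau)/W(z,\tau)\to\infty$. Thus $\tau h$ is bounded. The limit in (\ref{ratio}) exceeds $1$ for $\zeta\ne0$, so $\tau h\to0$. The claim about the segment now follows from (\ref{ratio}).

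\emph{Case 2: a regular center with two contact points.} Isolation and the claim about the segment follow from Lemma \ref{Lreg}, since the conditions (\ref{eff}) are preserved by convex combinations. Here $\Pi$ gives mass $\frac12$ to each of $\pm n_1$. So (\ref{X0}) proves (\ref{X}) unless $s_0=0$ and $b_0=\pm n_1^\perp$. In that case, in the normal coordinates near $y_j$,
\[
X(y)-X(y_j(z))=\pm\varsigma/R+o(|\varsigma|)+O(t).
\]
We bound the second moment of $X$ near each $y_j$ from below by its variance. By (\ref{gauss}) and Fatou's lemma,
\[
\liminf\tau\int X^2d\nu\ge\frac12\sum_{j=1}^2\frac1{2R(1-R\kappa_j)}=\frac1{2R}+\frac{K_1+K_2}4>\frac1{2R}.\qedhere
\]
\end{proof}

\begin{lem}\label{Lflat}
Let $x_0$ be as in Theorem \ref{T4}(ii). Then the solutions in a tight sequence with $z\to x_0$ are stable.
\end{lem}

\begin{proof}
Put $I=\int U_*q^2=\tau^{-2}W$. By (\ref{Wlow}), $\eps=o(I/\tau)$. By (\ref{tight}), both $\delta$ and $\tau^{-2}E_a(u)$ are $O(\tau I)=o(I^{1/2})$. The function $\tilde\phi=v-q=\chi\phi-(1-\chi)q$ satisfies $\|\tilde\phi\|_{H^1}=o(I^{1/2})$. Since $U_*\le C\tau^{-2}$ and $|\nabla q|+|\nabla^2q|\le Cq$,
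\begin{equation}\label{Uv}
\|U_*q\|_2+\|Uv\|_2+\|U\nabla v\|_2\le C\tau^{-1}I^{1/2}.
\end{equation}
Subtracting the equations for $v$ and $q$, and using the bound on $\beta$ in (\ref{weq}), we get $\|\tilde\phi\|_{H^2}=o(I^{1/2})$.

Let $\xi$ be normalized. By (\ref{weak}) and (\ref{Uv}), $\|gv\|_{H^{-1}}^2\le C\tau^{-2}I$. By Lemma \ref{Lcrit}, it remains to prove that $\A\ge cI/\tau$. Replacing $U$ by $U_*$ and $v^2$ by $q^2$ in the second formula of (\ref{weak}) causes an error of at most
\[
C\|U_*q\|_2\|\tilde\phi\|_{H^2}+C\tau^{-2}\|\tilde\phi\|_{H^2}^2+\eps=o(I/\tau).
\]
Write $q^2=\varrho(r)$ with $r=|x|=\tau|y-z|$. Since $\xi\cdot n=X$ and $\xi\cdot n^\perp=b\cdot n^\perp$,
\[
\partial_i\partial_j(\xi_i\xi_jq^2)=\varrho''X^2+\frac{\varrho'}r(b\cdot n^\perp)^2+6s\varrho'X+6s^2\varrho .
\]
On the support of $U_*$ we have $r\ge(R-o(1))\tau$, and so $\varrho''/\varrho\to4$ and $\varrho'/\varrho\to-2$ there. Also $|b|\le1$ and $|sX|\le\tau^{-1/2}X^2+\tau^{-3/2}$. Therefore
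\[
\frac{2\A}I\ge(4-o(1))\int X^2d\nu-\frac{2+o(1)}{R\tau},
\]
and this is at least $c/\tau$ by (\ref{X}).
\end{proof}

\begin{lem}\label{Ltop}
Let $a<a^*$, and let $\mathcal K$ be a connected component of a set $\{u\in\M:E_a(u)<c\}$. If all solutions in $\mathcal K$ are stable, then $\mathcal K$ contains exactly one solution.
\end{lem}

\begin{proof}
The functional $E_a$ is smooth and coercive on $\M$. It satisfies the Palais-Smale condition, by the compactness of the embeddings. So its negative gradient flow preserves $\mathcal K$, and each trajectory accumulates at a solution in $\mathcal K$. The Hessian is a compact perturbation of a coercive form, so at a stable solution it is coercive. Each solution in $\mathcal K$ therefore attracts a neighborhood of itself. The basins of attraction are open and disjoint, and they cover the connected set $\mathcal K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
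In (i), take $M>30C_1\ell$. In (ii), choose $r$ with $\CC\cap\overline{B_{2r}(x_0)}=\{x_0\}$. Suppose that along a sequence $a\nearrow a^*$ there are two distinct ground states $u,u'$, which in (ii) have maximum points in $B_r(x_0)$. Let $(z,\tau)$ and $(z',\tau')$ be their parameters from Lemma \ref{Lcol}. In (ii) we have $z,z'\to x_0$ by Theorems \ref{T2} and \ref{T3}.

Join $u$ to $\hat q=\hat q_{z,\tau}$ in $\M$ by the continuous path $u_t=((1-t)u^2+t\hat q^2)^{1/2}$. The Dirichlet integral is convex in $u^2$. So (\ref{univ}) and (\ref{trial}) give
\[
E_a(u_t)\le(1-t)e(a)+tE_a(\hat q)+\frac a2\int(u^2-\hat q^2)^2\le e(a)+C\mathcal R_a .
\]
Join $u'$ to $\hat q_{z',\tau'}$ in the same way. Then join the two trial functions by moving the parameters along the segment from $(z,\tau)$ to $(z',\tau')$.

In (i), $z$ and $z'$ approach the convex set $\{V=0\}$, so $\Phi_a\to0$ uniformly on this segment. In (ii), $\tau$ and $\tau'$ equal $\sigma+o(1)$, so Lemmas \ref{Llog}, \ref{Ltight} and \ref{Lgeo} give $\Phi_a=m(a)+o(\delta\sigma)$ on it. By (\ref{trial}), $u$ and $u'$ lie in the same component $\mathcal K$ of $\{E_a<e(a)+\gamma_a\}$, where $\gamma_a\to0$ in (i) and $\gamma_a=o(\delta\sigma)$ in (ii). By Lemma \ref{Ltop}, $\mathcal K$ contains a solution $\tilde u$ that is not stable.

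In (i) this contradicts Lemma \ref{Lconv}. In (ii), every sequence drawn from these sublevel sets is tight. By Lemma \ref{Ltight}, the mass in $B_r(x_0)$ is then either $o(1)$ or $1-o(1)$, uniformly on the sublevel set. This mass depends continuously on the function, so it is $1-o(1)$ on all of $\mathcal K$. Hence $\tilde u$ concentrates at $x_0$, which contradicts Lemma \ref{Lflat}.

The final assertion of the theorem follows from (ii) and Theorem \ref{T3}.
\end{proof}

\end{document}
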